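# SOFT RADIATION FROM INCOMING AND OUTGOING COLOR SOURCES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power corrections to event shapes are governed by the energy flow from two light-like color sources. I determine how this flow depends on whether the sources are incoming or outgoing. It is identical in $e^+e^-$ annihilation and deep-inelastic scattering, to all orders in perturbation theory. In the Drell-Yan process it differs by a rescattering of the soft partons, which first becomes visible at four loops. The difference is computed in closed form in the Regge limit. It gives the Drell-Yan thrust soft function a rapidity divergence that dimensional regularization does not control.

## 1 Introduction

In Sterman's review of high-energy QCD [1], following [2], power corrections to dijet event shapes are summarized by shape functions. Their moments are integrals over correlators of energy flow in the presence of two outgoing Wilson lines, and these correlators are identified as the universal objects. This is a universality among observables, later sharpened by boost invariance [3]. It leaves open the question of universality among processes. In deep-inelastic scattering (DIS) one of the lines is incoming, and in the Drell-Yan process both are.

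The answer has been known only at low orders, or for special measurements. Kang, Labun and Lee [4] proved that the three soft functions agree at two loops, and three-loop arguments appear in [5,6]. All-order equality has been shown for the total transverse momentum of the radiation [7,8]. For event shapes, recent work still allows the DIS and $e^+e^-$ matrix elements to differ [9]. On the other hand, the factorization formula for beam thrust implies that the Drell-Yan and $e^+e^-$ soft functions have the same anomalous dimension to all orders [10].

That formula neglects Glauber exchange between spectators, which enters at order $\alpha_s^4$ [11]. Schwartz, Yan and Zhu, however, showed that Glauber ladders cancel in the distributions of single-scale observables [12]. The known towers of coherence-violating logarithms in the Drell-Yan process begin at five loops [13,14].

In this paper I settle the question in perturbation theory, for any measurement on the soft radiation. Section 3 shows that the DIS and $e^+e^-$ amplitudes are equal at every order and multiplicity. It also gives an exact formula for the Drell-Yan difference, which vanishes through three loops. Section 4 evaluates the four-loop term at large rapidity separation and shows that it is nonzero. The main results are Eqs. (6), (9), (21) and (28).

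## 2 Color Sources and Soft Functions

Let $n$ and $\bar n$ be opposite, future-pointing light-like vectors, and let $U(x,y)$ be the straight Wilson line from $y$ to $x$, in a representation $R$ of dimension $d_R$. The sources for the three processes are

$$
\begin{aligned}
W^{ee}&=T\,[U(+\infty n,0)\,U(0,+\infty\bar n)],\\
W^{ep}&=T\,[U(+\infty n,0)\,U(0,-\infty\bar n)],\\
W^{pp}&=T\,[U(-\infty n,0)\,U(0,-\infty\bar n)].
\end{aligned}\tag{1}
$$

Each defines amplitudes $M_X=\langle X,{\rm out}|W|0\rangle$, which are the soft limits of the corresponding QCD amplitudes. For a real function $F$ of the final momenta, the soft function is

$$
\Sigma[F]=\frac1{d_R}\sum_X F(X)\,{\rm tr}\,M_X^\dagger M_X .\tag{2}
$$

When $F$ is a product of energy flows, $\Sigma$ is one of the correlators of [1]. An event shape corresponds to

$$
F=\delta\Big(\omega-\sum_i|k_i|\,f(y_i)\Big),\tag{3}
$$

with $|k_i|$ the transverse momenta and $y_i$ the rapidities. For thrust and beam thrust, $f=e^{-|y|}$. Adding a cutoff $|k_i|<\mu_{\rm IR}$ gives the matrix element that defines the shape function.

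We work in massless QCD, in Feynman gauge and $4-2\epsilon$ dimensions, with the bare coupling and unit reference scale. The number of loops will mean the power of $\alpha_s$ in $\Sigma$.

## 3 Crossing the Sources

### 3.1 One Incoming Line

Consider any graph for $M_X$. Let the vertices on the $\bar n$ line lie at $t_l\bar n$, and those on the other Wilson line at points $x_j$. Write each propagator as an integral over a Schwinger parameter $\alpha>0$, with phase $-(\Delta z)^2/4\alpha$. Each outgoing parton supplies a factor $e^{ik\cdot z}$. The integrals over internal vertices are then Gaussian, and leave a polynomial in the $t_l$ times a phase $e^{i\Phi}$.

The phase is the stationary value of the exponent. Finding it is the familiar problem of an electrical network [15], with resistances $\alpha$ and with the Wilson-line vertices as terminals. The terminal positions $z_a$ enter through two kinds of terms,

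$$
w_{ia}\,k_i\cdot z_a\qquad{\rm and}\qquad-\tfrac14\kappa_{ab}\,(z_a-z_b)^2 .
$$

The $w_{ia}$ are non-negative because, without external currents, each internal vertex sits at a weighted average of its neighbors. The $\kappa_{ab}$ are effective conductances, and are also non-negative. Since $\bar n^2=0$, the phase is linear in the $t_l$:

$$
\Phi=\Phi_0+\sum_l t_l\,h_l,\qquad
h_l=\sum_i w_{il}\,\bar n\cdot k_i+\frac12\sum_j\kappa_{jl}\,\bar n\cdot x_j .\tag{4}
$$

If the other line is outgoing, $\bar n\cdot x_j>0$, and so $h_l\ge0$.

Path ordering is solved by $t_l=u_1+\dots+u_l$. Each $u_m$ runs from $0$ to $+\infty$ for an outgoing line, and from $0$ to $-\infty$ for an incoming one. With these orientations, the couplings and color matrices are the same in both cases. All the integrals have the form

$$
\int_0^{\pm\infty}du\;u^r e^{iuH_m}=r!\left(\frac{i}{H_m\pm i0}\right)^{r+1},\qquad H_m=\sum_{l\ge m}h_l .\tag{5}
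$$

Inside the integration region, $H_m$ can vanish only if the vertices $l\ge m$ belong to pieces of the graph attached to nothing but the $\bar n$ line. Such a piece is a scalar of positive degree built from $\bar n$ alone, and is zero. In every other graph $H_m>0$, and the sign of $i0$ is immaterial.

The incoming and outgoing graphs therefore have the same integrand, over the same range of the $\alpha$'s and $x$'s. Their dimensionally regulated values are equal, and

$$
M_X^{ep}=M_X^{ee}\qquad\text{for every $X$, at every order.}\tag{6}
$$

All energy flow correlators thus agree in the two processes, as do the perturbative expansions of all shape functions and their renormalon ambiguities. The argument used only $\bar n\cdot x_j\ge0$, so it also applies to one incoming line with any number of outgoing lines. It fails when a second line is incoming, because $h_l$ then has no definite sign.

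### 3.2 Two Incoming Lines

The antiunitary transformation $\Theta=PT$ takes $x$ to $-x$, and so exchanges outgoing with incoming lines. It also reverses time ordering, which was noted as an obstacle in [4].

For $W^{ee}$ and $W^{pp}$, however, time ordering has no effect. Points on different lines are space-like separated, since $(sn-t\bar n)^2<0$ for $st>0$. So are points on the same line, if the lines are tilted slightly space-like. In dimensional regularization the tilt is removed in the integrands, which preserves identities that hold for the tilted lines. Thus $\Theta W^{ee}\Theta^{-1}=W^{pp}$.

What remains is that $\Theta$ turns out-states into in-states with the same momenta. At each set of momenta, choose a $\Theta$-invariant basis of spins and colors. The parton $S$ matrix is then symmetric, and

$$
M_X^{pp}=\langle X,{\rm in}|W^{ee}|0\rangle^*=\big(S^\dagger M^{ee}\big)_X^{\,*}.\tag{7}
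$$

This is a form of Watson's theorem [16]. It says that the Drell-Yan distribution is the $e^+e^-$ distribution measured on in-states. The two agree whenever $F$ commutes with $S$, as it does for functions of the total momentum.

For general $F$, write $S=e^{iN}$, with $N$ real and symmetric, and define real vectors $u$ and $v$ by the first of the relations

$$
M^{ee}=e^{iN/2}(u+iv),\qquad M^{pp}=e^{iN/2}(u-iv).\tag{8}
$$

The second follows from (7). Next write $e^{-iN/2}Fe^{iN/2}=A+iK$, with $A$ real symmetric and $K$ real antisymmetric. Substituting in (2), with the color average understood, we find the exact result

$$
\Sigma^{pp}[F]-\Sigma^{ee}[F]=4\,u^TKv,\qquad K=\tfrac12[F,N]+O(N^3).\tag{9}
$$

We can now count powers of $g$. For a state of $r$ partons, $u$ begins at $g^r$. At tree level no eikonal denominator vanishes, so $M^{pp}=M^{ee}$, and $v$ begins at $g^{r+2}$. The operator $K$ is at least of order $g^2$. It annihilates the vacuum and one-parton states, which do not scatter in dimensional regularization.

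Equation (9) is therefore of order $g^{2+2+4}=g^8$, and only two-parton states contribute at that order. This recovers the three-loop equality [5,6], for every measurement. In particular, the thrust soft function of [17] applies to all three processes.

At four loops, let $m_0$ be the tree amplitude for two partons and $b$ the imaginary part of its one-loop correction in $e^+e^-$ kinematics. Then $2v=2b-Nm_0$, and the difference of squared amplitudes is

$$
\Delta=\langle m_0,Nc\rangle-\langle c,Nm_0\rangle,\qquad c\equiv2b-Nm_0 .\tag{10}
$$

Here $N$ is the tree-level $2\to2$ amplitude, integrated over two-body phase space, and the brackets denote the spin and color sum at fixed momenta. The four-loop difference thus requires nothing beyond one-loop amplitudes.

## 4 Rescattering in the Regge Limit

We now evaluate (10) for two gluons with $y_1-y_2\to\infty$, gluon 1 being the closer to $n$. From here on, $k_1$ and $k_2$ denote transverse momenta. Neglected terms, including those with quark pairs, fall exponentially with $y_1-y_2$.

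### 4.1 Emission and Exchange

In this limit each gluon is emitted from the nearer line [18]. With light-cone polarizations $i,j$ and colors $a,b$, the tree amplitude is, up to a sign,

$$
m_0=4g^2\,\psi^{ij}\,T^aT^b,\qquad\psi^{ij}=\frac{k_1^i\,k_2^j}{k_1^2\,k_2^2}.\tag{11}
$$

The gluons rescatter by $t$-channel gluon exchange, which preserves their polarizations:

$$
(N\phi)(k_1,k_2)=g^2\lambda\int\frac{d^{2-2\epsilon}q}{(2\pi)^{2-2\epsilon}}\,\frac{\phi(k_1-q,k_2+q)}{q^2},\qquad\lambda\equiv-\mathbf T_1\cdot\mathbf T_2 .\tag{12}
$$

Since $m_0$ falls as $1/q^2$, the integral converges at large $q$, and wide-angle scattering is suppressed. In impact parameter space,

$$
N=-\alpha_s\lambda\,\big(1/\epsilon+{\rm const}+{\cal L}\big)+O(\epsilon),\qquad{\cal L}=\ln|x_1-x_2|^2 .
$$

It remains to find $b$. With all lines outgoing, every invariant $s_{ij}$ is time-like. By homogeneity, the one-loop amplitude is then $e^{i\pi\epsilon}$ times a real function, so its imaginary part is fixed through order $\epsilon^0$ by its poles. These are known [19]:

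$$
m_1=\frac{\alpha_s}{2\pi\epsilon^2}\Big[\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,(-s_{ij})^{-\epsilon}+C_R\,(-s_{n\bar n})^{-\epsilon}\Big]m_0+\frac{\rm const}{\epsilon}\,m_0+O(\epsilon^0),\tag{13}
$$

where the sum is over both lines and both gluons.

Let $P_i$ be the large light-cone momentum of each. Pairs on opposite sides have $s_{ij}=P_iP_j$, while $s_{n1}=P_nP_1(k_1^2/P_1^2)$, and similarly for $s_{\bar n2}$. On the state (11), $\mathbf T_n\cdot\mathbf T_1=\mathbf T_{\bar n}\cdot\mathbf T_2=-C_A/2$. Color conservation then cancels all the $\ln P_i$, leaving

$$
b=\Big(\frac{\alpha_sC_A}{4}\,\ell+{\rm const}\Big)m_0,\qquad\ell\equiv\ln(k_1^2k_2^2).\tag{14}
$$

Equation (10) is exactly unchanged if we add a multiple of $\lambda$ to $N$, or a function of $\lambda$ times $m_0$ to $c$. All the poles and constants above are of this kind. Thus $\Delta$ is finite, and we may set $\epsilon=0$.

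### 4.2 The Two-Gluon Distribution

Including the phase space $dy\,d^2k/16\pi^3$ for each gluon and integrating over azimuths, we write

$$
\frac{d(\Sigma^{pp}-\Sigma^{ee})}{dy_1\,dy_2\,d\ln k_1^2\,d\ln k_2^2}=\frac{\alpha_s^4}{\pi^2}\,D(L),\qquad L\equiv\ln\frac{k_1^2}{k_2^2}.\tag{15}
$$

For comparison, the lowest-order distribution is $\alpha_s^2C_R^2/\pi^2$. From (10), (12) and (14),

$$
D=-\langle\lambda^2\rangle\,\overline V-\frac{C_A}2\langle\lambda\rangle\,\overline B,\qquad
V={\rm Re}\,\frac{{\cal L}^2\psi}{\psi}-\Big|\frac{{\cal L}\psi}{\psi}\Big|^2,\qquad
B={\rm Re}\,\frac{{\cal L}(\ell\psi)-\ell\,{\cal L}\psi}{\psi}.\tag{16}
$$

Color expectations are taken in the state $T^aT^b$, with $\langle1\rangle=C_R^2$. Bars denote averages over azimuths and circular polarizations. Treating transverse vectors as complex numbers, we need only $\psi_{\rm I}=1/k_1k_2$ and $\psi_{\rm II}=1/k_1\bar k_2$, since the other two components are their conjugates. The term with $V$ is the soft limit of the ladder studied in [11,12]. The term with $B$ is the interference of the exchange with the absorptive part of the emission.

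To find $V$, note that $e^{\sigma{\cal L}}$ acts by convolution with $-(\sigma/\pi)|q|^{-2-2\sigma}$, times $4^\sigma\Gamma(1+\sigma)/\Gamma(1-\sigma)$. The logarithm of this last factor has no $\sigma^2$ term, so the factor does not affect $V$. Set $|k_2|=1$ and $z=-k_1/k_2$, with $|z|<1$. The ratios $R=e^{\sigma{\cal L}}\psi/\psi$ are

$$
\begin{aligned}
R_{\rm I}&=\frac{|z|^{-2\sigma}-z}{1-z},\\
R_{\rm II}&=|z|^{-2\sigma}\Big[1-\sigma\sum_{m\ge1}\frac{\bar z^m}{m-\sigma}\Big]-\sigma\sum_{m\ge1}\frac{z^m}{m+\sigma}.
\end{aligned}\tag{17}
$$

The first follows from partial fractions, because the angular average of $k/(k-q)$ is $\theta(|k|-|q|)$. The second follows by expanding the denominators in the three regions bounded by $|q|=|k_1|$ and $|q|=|k_2|$. The middle region gives zero.

Both ratios average to $|z|^{-2\sigma}$, so that ${\cal L}^2\psi/\psi$ averages to $L^2$. Their first derivatives at $\sigma=0$ are $-L/(1-z)$ and $-L+\ln|1-z|^2$. These have mean squares $L^2/(1-|z|^2)$ and $L^2+2\,{\rm Li}_2(|z|^2)$. Using the symmetry under $k_1\leftrightarrow k_2$, we obtain

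$$
\overline V=-\frac{L^2}{2(e^{|L|}-1)}-{\rm Li}_2(e^{-|L|}).\tag{18}
$$

For the second term we have

$$
B=-{\rm Re}\int\frac{d^2q}{\pi|q|^2}\,\frac{\psi(k_1-q,k_2+q)}{\psi(k_1,k_2)}\Big[\ln\Big|1-\frac q{k_1}\Big|^2+\ln\Big|1+\frac q{k_2}\Big|^2\Big].\tag{19}
$$

Take the first logarithm. For either polarization, averaging over the direction of $k_2$ restricts the integral to $|q|<|k_2|$. With $w=q/k_1$, the angular average of $\ln|1-w|^2/(1-w)$ is $\ln(1-|w|^2)$ for $|w|<1$, and $-\ln(1-|w|^{-2})$ for $|w|>1$. Its integral over $\ln|w|^2<-L$ is $-{\rm Li}_2(e^{-|L|})$, for either sign of $L$. The second logarithm contributes equally, so

$$
\overline B=2\,{\rm Li}_2(e^{-|L|}).
$$

Two color factors appear,

$$
{\cal P}\equiv\frac{C_A}2\langle\lambda\rangle=\frac{C_RC_A^3}8,\qquad
{\cal C}\equiv\Big\langle\lambda\Big(\lambda-\frac{C_A}2\Big)\Big\rangle=
\begin{cases}(N_c^2-1)/8&\text{(quark lines)},\\[2pt] 3N_c^2/2&\text{(gluon lines)}.\end{cases}\tag{20}
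$$

The first follows from $f^{abc}T^bT^c=\frac i2C_AT^a$. Adjoint pairs have $\lambda=N_c/2$ and drop out of the second. For quark lines only the singlet remains, with $\lambda=N_c$ and weight $C_F/2N_c$. For gluon lines, $T^aT^b$ is the matrix of $\lambda$ itself. Its other nonzero eigenvalues are $\mp1$, with multiplicities $N_c^2(N_c\mp1)(N_c\pm3)/4$.

Collecting terms, we arrive at

$$
D(L)=({\cal P}+{\cal C})\,\frac{L^2}{2(e^{|L|}-1)}-({\cal P}-{\cal C})\,{\rm Li}_2(e^{-|L|}).\tag{21}
$$

Universality therefore fails at four loops. The two gluons acquire a correlation that does not decay with their rapidity separation, and that survives at large $N_c$. For quarks with $N_c=3$, it changes the lowest-order rate at $|k_1|=|k_2|$ by a fraction $-\frac{63}{32}\zeta_2\alpha_s^2\approx-3.2\,\alpha_s^2$.

### 4.3 Endpoints and the Rapidity Divergence

To integrate over the gluons, we need the area under (21),

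$$
\int_{-\infty}^\infty dL\;D(L)=4\zeta_3\,{\cal C},\tag{22}
$$

and also the terms of order $\epsilon$ at $|L|\to\infty$, where phase space produces poles.

For $|k_1|\ll|k_2|$, only $q\sim k_1$ contributes to (12). The integral we need is

$$
\begin{gathered}
\int\frac{d^{2-2\epsilon}q}{(2\pi)^{2-2\epsilon}}\,\frac{(k-q)^i}{q^2\,[(k-q)^2]^{1+\sigma}}=I(\sigma)\,\frac{k^i}{(k^2)^{1+\sigma+\epsilon}},\\
I(\sigma)=\frac{\Gamma(-\epsilon)\,\Gamma(1-\epsilon-\sigma)\,\Gamma(1+\epsilon+\sigma)}{(4\pi)^{1-\epsilon}\,\Gamma(1+\sigma)\,\Gamma(1-2\epsilon-\sigma)} .
\end{gathered}\tag{23}
$$

In this notation, the imaginary part of the one-loop soft current of Catani and Grazzini [20] is $\frac14C_Ag^2I(0)(k^2)^{-\epsilon}$ times the tree current, exactly in $\epsilon$. The imaginary part associated with gluon 2 is independent of $q$ and drops out of (10). Effectively, then,

$$
c=g^2I(0)\,(C_A/2-\lambda)\,(k_1^2)^{-\epsilon}\,m_0 .
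$$

Expanding the Gamma functions gives $g^2I(0)=-\alpha_s/\epsilon+\dots$ and $I(\epsilon)/I(0)=1-6\zeta_3\epsilon^3+\dots$. Hence

$$
D\ \to\ -{\cal C}\,\frac{g^4}{\alpha_s^2}\,I(0)\big[I(\epsilon)-I(0)\big](k_1^2)^{-2\epsilon}
=6\zeta_3\,{\cal C}\,\epsilon\,(k_1^2)^{-2\epsilon}\,[1+O(\epsilon)].\tag{24}
$$

With the measure $d\ln k_1^2\,(k_1^2)^{-\epsilon}$, the endpoint $k_1\to0$ contributes $-2\zeta_3{\cal C}$, and so does $k_2\to0$.

This provides a check. By unitarity, $\Delta$ must integrate to zero at fixed $k_1+k_2$. There the measure is proportional to $d^2z/|z|^2$, and we find $(4-2-2)\,\zeta_3{\cal C}=0$. The bulk and the endpoints were computed independently, and they cancel for each color structure.

The cancellation is lost when the gluons are weighted differently. Consider the mean transverse energy at rapidity $y_1$, with the cutoff $|k_i|<\mu_{\rm IR}$. This is the one-point correlator that sets the $1/Q$ shift in [1]. The range $L>0$ cancels the endpoint $k_2\to0$. What remains, per unit $y_1$ and $y_2$, is

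$$
\frac{2\alpha_s^4\mu_{\rm IR}}{\pi^2}\int_0^\infty dL\,e^{-L/2}D(L)
=\frac{2\alpha_s^4\mu_{\rm IR}}{\pi^2}\Big[({\cal P}+{\cal C})(7\zeta_3-8)-({\cal P}-{\cal C})(2\zeta_2-8+8\ln2)\Big].\tag{25}
$$

The bracket is about $-0.64$ for quarks with $N_c=3$. With two incoming lines, even the one-point correlator depends on the rapidity range open to the unobserved gluon.

Finally, consider the event shape (3), without a cutoff. Let $f_i=f(y_i)$ and $r=|k_2|/|k_1|$, and let $D_\epsilon(r)$ be the dimensionally continued $D$ at $|k_1|=1$. The delta function fixes the overall scale, giving

$$
\frac{d(\Sigma^{pp}-\Sigma^{ee})}{dy_1\,dy_2}=\frac{2\alpha_s^4}{\pi^2\,\omega^{1+8\epsilon}}\int d\ln r^2\;r^{-2\epsilon}\,D_\epsilon(r)\,(f_1+rf_2)^{8\epsilon}.\tag{26}
$$

For $f_2\ll f_1$, put $\rho=(f_2/f_1)^{2\epsilon}$. Equations (22) and (24) give four contributions to the integral, in units of $\zeta_3{\cal C}f_1^{8\epsilon}$:

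| Range | $r\ll1$ | $r\sim1$ | $1\ll r\ll f_1/f_2$ | $r\gg f_1/f_2$ |
|---|---|---|---|---|
| Contribution | $-2$ | $4$ | $6(1-\rho)$ | $-2\rho$ |

Their sum is $8(1-\rho)$, so that

$$
\frac{d(\Sigma^{pp}-\Sigma^{ee})}{dy_1\,dy_2}=\frac{16\zeta_3\,{\cal C}\,\alpha_s^4}{\pi^2\,\omega^{1+8\epsilon}}\Big[f_1^{8\epsilon}-f_1^{6\epsilon}f_2^{2\epsilon}\Big],\tag{27}
$$

with corrections of relative order $\epsilon$ to each of the two coefficients.

At fixed rapidities and $\omega>0$, this vanishes as $\epsilon\to0$, in agreement with [12]. It does not vanish as a distribution, however. The pole of $\omega^{-1-8\epsilon}$ leaves

$$
-\frac{4\zeta_3{\cal C}\alpha_s^4}{\pi^2}\,\big[\ln(f_1/f_2)+{\rm const}\big]\,\delta(\omega),
$$

which grows as gluon 2 approaches the beam.

In the soft function itself, the rapidities are integrated at fixed $\epsilon>0$. The second term of (27) then converges, but the first is independent of $y_2$. For thrust, $\int dy_1\,f_1^{8\epsilon}=1/4\epsilon$, and the region $y_1\to+\infty$ contributes equally. At bounded $y_1-y_2$ there is no such divergence, since the weight falls as $e^{-8\epsilon|y_1|}$. By Eq. (9), no other final state contributes at this order. With a cutoff $|y_i|<Y$, we conclude that as $Y\to\infty$,

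$$
\Sigma^{pp}(\omega)-\Sigma^{ee}(\omega)=Y\;\frac{8\zeta_3\,{\cal C}\,\alpha_s^4}{\pi^2\,\epsilon}\;\frac{1+O(\epsilon)}{\omega^{1+8\epsilon}}+O(Y^0).\tag{28}
$$

For outgoing lines, radiation at widely separated rapidities factorizes [21], and the corresponding integral over $k_2$ is scaleless. The divergence therefore belongs to the Drell-Yan function, which is not defined at four loops by dimensional regularization alone. The beam thrust formula of [10], which has no rapidity regulator, cannot hold as written at this order. The effect arises from transverse recoil, and appears one order below the logarithms of [13,14].

## 5 Conclusions

The energy flow correlators of [1] are common to $e^+e^-$ annihilation and DIS at every order of perturbation theory. With two incoming lines they are the same through three loops and no further. The difference is a rescattering of the soft radiation, given exactly by (9) and in the Regge limit by (21).

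Two questions remain. I have not computed the collinear terms that must replace the cutoff in (28) by a physical scale in the cross section. Nor have I proved (6) outside perturbation theory. The positivity used in Section 3.1 is a graphical form of the spectral condition $\bar n\cdot P\ge0$, which suggests that such a proof may exist. It would allow shape functions fitted at the $Z$ pole to be used in DIS with no new parameters.
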